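\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\x{{\bm x}}
\def\y{{\bm y}}
\def\z{{\bm z}}
\def\bu{{\bm u}}
\def\bv{{\bm v}}
\def\bw{{\bm w}}
\def\f{{\bm f}}
\def\ol{\overline}

\title{Bounds on the inverse energy flux of two-dimensional turbulence
in arbitrarily large domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how shallow the spectrum of forced two-dimensional (2D)
Navier--Stokes turbulence can be while it carries an inverse energy flux.
Tran \& Shepherd (2004) found that a $k^{-\alpha}$ range must have
$\alpha\ge5/3$, but their flux bound concerns instantaneous spectra and
diverges with the size of the periodic box. For flows driven from rest by a
bounded small-scale force, we derive a bound on the mean flux that does not
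depend on the box size. It is shown that a nonzero flux to arbitrarily low
wavenumbers requires $\alpha\ge(15-\sqrt{33})/6\approx1.54$ for the mean
spectrum, with no assumption on higher moments. It also requires the
Kolmogorov growth exponent $1/3$, or more, for velocity increments of order
$9/4$; the Onsager argument gives this only from order $3$. Hence
$\alpha\ge5/3$ in a box of any size unless the flatness of order $9/4$ grows
like a power of the separation. Near the box scale, $\alpha\ge5/3$ is
obtained from the mean spectrum alone. A lower bound for the Kolmogorov
constant is also derived.
\end{abstract}

\section{Introduction}

Energy fed into a two-dimensional (2D) incompressible fluid moves mainly
toward larger scales, as Fj{\o}rtoft (1953) inferred from the joint
conservation of energy and enstrophy. In the theory of Kraichnan (1967),
Leith (1968) and Batchelor (1969), called KLB below, a fluid stirred at a
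wavenumber $s$ passes a constant energy flux through an inertial range with
spectrum $E(k)\propto k^{-5/3}$. The lower end of this range either recedes
toward $k=0$ or is fixed by a weak drag. The theory is meant for an
unbounded fluid, so the size of the container should play no part in it.

For a periodic box with lowest wavenumber $k_0$, Tran \& Shepherd (2004),
hereafter TS, proved that an instantaneous spectrum $ak^{-\alpha}$, with
$1<\alpha<3$, permits a flux across a wavenumber $\ell$ of at most a constant
times
\begin{equation}\label{TS}
a^{3/2}\left(\frac{\ell}{k_0}\right)^{(\alpha+1)/2}\ell^{(5-3\alpha)/2}.
\end{equation}
At fixed $\ell/k_0$ this vanishes as $\ell\to0$ unless $\alpha\ge5/3$. The
argument has two limitations. First, \eqref{TS} diverges as $k_0\to0$, so it
says nothing about a cascade that is still far from the box scale. Second,
the bound is cubic in the velocity, so it does not pass to the averaged
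spectra with which theory and measurement are concerned.

Observations do not settle what should happen far from the box scale. Paret
\& Tabeling (1998) and Boffetta, Celani \& Vergassola (2000) report the
$-5/3$ law with no measurable intermittency. Borue (1994) and McCarthy \&
Benavides (2026) find coherent vortices and steeper spectra. Sofiadis, Sarris
\& Alexakis (2023) produce an intermittent inverse cascade by confining the
force to a fractal set.

Theoretical results that are uniform in the box size concern the direction of
the flux (Gkioulekas \& Tung 2007) or third-order moments (Bedrossian
\textit{et al.} 2020; Dudley 2023). Estimates of Onsager type (Eyink 1994;
Constantin, E \& Titi 1994; Cheskidov \textit{et al.} 2008) show that a
nonzero flux needs velocity increments of at least Kolmogorov size in the
third moment, and hence in all higher ones. H\"older's inequality does not
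carry this conclusion down to lower moments; see Hamzehloo (2026) for the
freedom that a third-order law leaves in the direct cascade. Flux bounds in
terms of the spectrum go back to Sulem \& Frisch (1975), but these are for
flows of finite total energy. For a flow that fills an arbitrarily large
domain, we know of no earlier restriction on the slope beyond $\alpha\ge1$,
which is needed for the range to store an unbounded energy density.

In this paper we remove $k_0$ from the flux bound. In \S\,2 we fix the
notation and collect some inequalities. In \S\,3 we explain why a kinematic
estimate such as \eqref{TS} must contain $k_0$, and which feature of the
dynamics can be used instead. In \S\,4 we derive the flux bound, and we
recover the condition $\alpha\ge5/3$ of TS for mean spectra. In \S\,5 we show
that, whatever the box size, a persistent flux requires
$\alpha\ge(15-\sqrt{33})/6$ and at least Kolmogorov scaling at order $9/4$.
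We also bound the Kolmogorov constant. The results are discussed in \S\,6.

\section{Mathematical preliminaries}

We consider a fluid in a doubly periodic box of side $L=2\pi/k_0$, started
from rest and governed by
\begin{equation}\label{NS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla P=\nu\Delta\bu-\mu\bu+\f,
\qquad\nabla\cdot\bu=0,\qquad\bu(\cdot,0)=0.
\end{equation}
Here $\nu>0$ and $\mu\ge0$; TS take $\mu=0$. The force $\f(\x,t)$ is smooth
and solenoidal, contains only wavenumbers $k\ge s$, and satisfies
$|\f|\le F$. It is otherwise arbitrary and may depend on the flow. The
solution is smooth for all time, and we regard it as a periodic function on
the plane.

Fix any $T>0$ and put $\tau=\min\{T,1/\mu\}$. We write $\langle g\rangle$ for
the spatial average, $\ol g$ for the average over space and over
$0\le t\le T$, and $\|g\|_q=(\ol{|g|^q})^{1/q}$. Both averages may also
include an average over an ensemble of such forces. The norm of
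$L^q(\mathbb R^2)$ is written $|\cdot|_q$. The letter $c$ denotes absolute
positive constants, with a subscript when they depend on an exponent.

Let $E(k)$ be the mean energy spectrum and define
\begin{equation}
e(\ell)=\int_0^\infty\min\{1,k^2/\ell^2\}\,E(k)\,\d k .
\end{equation}
The increments $\delta_\z\bu=\bu(\cdot-\z)-\bu$ satisfy
\begin{equation}\label{inc}
\|\delta_\z\bu\|_2^2\le8\max\{1,\ell^2|\z|^2\}\,e(\ell).
\end{equation}
The spectrum is discrete, so by ``$E(k)\le ak^{-\alpha}$ below $s$'' we mean
that each octave $[k/2,k)$ with $k\le s$ holds a mean energy of at most
$ak^{1-\alpha}$. For $1<\alpha<3$, summation over octaves then gives
\begin{equation}\label{espec}
e(\ell)\le c_\alpha a\,\ell^{1-\alpha}+e(s)\qquad(\ell\le s).
\end{equation}

Let $\bu^<$ and $\bu^>$ be the parts of $\bu$ with $k<\ell$ and $k\ge\ell$.
The mean injection rate is $\epsilon=\ol{\f\cdot\bu}$. The mean inverse flux
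is $\Pi(\ell)=-\ol{\bu^<\cdot(\bu\cdot\nabla\bu)}$, the time average of the
flux considered by TS. For $\ell\le s$ the energy balance of $\bu^>$ reads
\begin{equation}\label{flux}
\Pi(\ell)=\epsilon-\nu\|\nabla\bu^>\|_2^2-\mu\|\bu^>\|_2^2
-\frac{\langle|\bu^>(T)|^2\rangle}{2T},
\end{equation}
and that of $\bu^<$ shows that $\Pi(\ell)\ge0$. Let $\omega$ be the vorticity
and let $\Pi_*=\epsilon-\nu\|\omega\|_2^2\ge0$ be the part of the injection
that escapes viscosity. From \eqref{flux},
\begin{equation}\label{star}
\Pi(\ell)\le\Pi_*+2\nu\ell^2e(\ell).
\end{equation}
A natural scale for the injection is $I=Fe(s)^{1/2}$. Since
$\nu\|\omega\|_2^2\le\epsilon\le\sqrt2\,I\le F\|\omega\|_2/s$, we have
\begin{equation}\label{apriori}
\|\omega\|_2\le\frac{F}{\nu s},\qquad
e(s)\le\frac{F^2}{2\nu^2s^4},\qquad
\epsilon\le\sqrt2\,I\le\frac{F^2}{\nu s^2}.
\end{equation}

We also need higher moments of $\omega$. Multiplying the vorticity equation
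by $\omega^{q-1}$, with $q\ge4$ even, integrating the forcing term by parts
and using Young's inequality, we find
\[
\frac1q\frac{\d}{\d t}\langle\omega^q\rangle+\mu\langle\omega^q\rangle
+\frac{(q-1)\nu}{2}\langle\omega^{q-2}|\nabla\omega|^2\rangle
\le\frac{(q-1)F^2}{2\nu}\langle\omega^{q-2}\rangle .
\]
Thus $X=\langle\omega^q\rangle^{2/q}$ obeys $\dot X+2\mu X\le(q-1)F^2/\nu$,
and so
\begin{equation}\label{vort}
\|\omega\|_q\le F(q\tau/\nu)^{1/2}.
\end{equation}
For $q=4$, time averaging gives instead
$\ol{\omega^2|\nabla\omega|^2}\le F^2\|\omega\|_2^2/\nu^2$. Real numbers
satisfy $(A-B)^2\le2\,\bigl|\,A|A|-B|B|\,\bigr|$, and therefore
\begin{equation}\label{vort4}
\|\delta_\z\omega\|_4^4\le4\|\delta_\z(\omega|\omega|)\|_2^2
\le16|\z|^2\,\ol{\omega^2|\nabla\omega|^2}
\le\frac{16F^4|\z|^2}{\nu^4s^2}.
\end{equation}

Next we introduce a smooth filter. For a function $K$ on the plane let
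$K_\rho=\rho^{-2}K(\cdot/\rho)$. Fix $G$ with a smooth radial Fourier
transform such that $0\le\widehat G\le1$, $\widehat G=1$ for $k\le1$ and
$\widehat G=0$ for $k\ge2$. Given $\ell\le s/2$, put $r=1/\ell$ and
\[
\bv=G_r*\bu,\qquad\bw=\bu-\bv,\qquad
\sigma=G_r*(\bu\otimes\bu)-\bv\otimes\bv .
\]
Then $G_r*\f=0$, and each Fourier coefficient of $\bw$ is no larger in
modulus than that of $\bu^>$. The identity
$\sigma=\int G_r(\z)\,\delta_\z\bu\otimes\delta_\z\bu\,\d\z-\bw\otimes\bw$ of
Constantin \textit{et al.} (1994), with \eqref{inc} and Parseval's formula,
shows that
\begin{equation}\label{D}
D=|\bw|^2+r^2|\nabla\bv|^2+|\sigma|\qquad\text{satisfies}\qquad
\ol D\le c\,e(\ell).
\end{equation}
Let $\rho_n=2^{-n}r$ for $n\ge0$, and let $H$ be the Schwartz function with
$\widehat H=[\widehat G(k/2)-\widehat G(k)]/k^2$. Then $\bw=\sum_n\bw_n$,
where
\begin{equation}\label{blocks}
\bw_n=(G_{\rho_{n+1}}-G_{\rho_n})*\bu
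=-\rho_n(\nabla^\perp H)_{\rho_n}*\omega .
\end{equation}
Both kernels have zero integral. Note also that $\bw_0=G_{r/2}*\bw$, and that
$\bw_n=(G_{\rho_{n+1}}-G_{\rho_n})*\bw$ for $n\ge1$.

Finally, for $R\ge r$ we use the window
\[
\theta(\y)=\frac{2}{\pi R^2}\left(1+\frac{|\y|^2}{R^2}\right)^{-3}.
\]
It has unit integral, $|\nabla\theta|\le c\,\theta/(R+|\y|)$, and
$\int\theta^\gamma\le cR^{2-2\gamma}$ for $1/2\le\gamma\le1$. For
$|\gamma|\le1$,
\begin{equation}\label{ratio}
\left|\frac{\theta(\y-\z)^\gamma}{\theta(\y)^\gamma}-1\right|
\le c\,\frac{|\z|}{R}\left(1+\frac{|\z|}{R}\right)^6 .
\end{equation}
Hence, for a fixed Schwartz function $K$, $\rho\le R$ and $|\gamma|\le1$,
Young's convolution inequality gives
\begin{equation}\label{young}
|\theta^\gamma(K_\rho*g)|_2\le c\,|\theta^\gamma g|_2,\qquad
|\theta^\gamma(K_\rho*g)|_\infty\le c\rho^{-1}|\theta^\gamma g|_2 .
\end{equation}
The pressure will involve the kernel $\Gamma=\sum_n\rho_n^2H_{\rho_n}$, whose
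transform is $[1-\widehat G(rk)]/k^2$. It satisfies
\begin{equation}\label{gamma}
|\theta^{-1/2}\,\Gamma*g|_\infty+|\theta^{-1/2}\,\nabla\Gamma*g|_2
\le cr|\theta^{-1/2}g|_2,\qquad
|\theta^{-2/3}\,\nabla^2\Gamma*g|_3\le c\,|\theta^{-2/3}g|_3 .
\end{equation}
The first inequality follows by summing \eqref{young} over $n$. For the
second, put $\tilde g=\theta^{-2/3}g$. Riesz transforms are bounded on
$L^3(\mathbb R^2)$ (Stein 1970), so
$|\nabla^2\Gamma*\tilde g|_3\le c|\tilde g|_3$. The difference between
$\theta^{-2/3}\nabla^2\Gamma*g$ and $\nabla^2\Gamma*\tilde g$ is
\[
\sum_n\int(\nabla^2H)_{\rho_n}(\z)
\left[\frac{\theta(\y-\z)^{2/3}}{\theta(\y)^{2/3}}-1\right]
\tilde g(\y-\z)\,\d\z .
\]
By \eqref{ratio} its $L^3$ norm is at most
$c\sum_n(\rho_n/R)|\tilde g|_3\le c|\tilde g|_3$.

\section{The KLB theory in a large domain}

This section describes the difficulty that arises when $k_0\ll\ell$ and the
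way around it. It is meant as motivation and is not used in the proofs.

\subsection{The role of the box size}

Take a single localized solenoidal field on the plane that transfers energy
across $\ell$. Repeat it with period $L$ and multiply it by $L$. As
$L\to\infty$ the energy per unit area in each octave tends to a finite limit,
while the flux per unit area, being cubic, grows in proportion to $L$. A
bound on the instantaneous flux by the instantaneous spectrum must therefore
contain at least one power of $\ell/k_0$.

The same effect underlies the $\beta$-model of Frisch, Sulem \& Nelkin
(1978). If the eddies of size $r$ occupy a fraction $(sr)^{-d}$ of the plane,
a constant inverse flux corresponds to $\alpha=5/3-d/3$. Intermittency of
this kind would make the spectrum shallower than $k^{-5/3}$. The bound
\eqref{TS} does not exclude this in a sufficiently large box.

\subsection{The gathering of energy}

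A bounded force cannot inject much of its energy into a rare set. If the flux
is to be carried by rare intense eddies, the energy must first travel to them
through the surrounding fluid. We therefore follow the small-scale energy in
a moving window of size $R$ and give no weight to windows in which it exceeds
a level $\lambda$. Most of the injection occurs in the remaining windows, and
there the amplitude available for transfer to larger scales is limited.

Energy can also leave a window by spatial transport, which is again cubic.
But an eddy of size $\rho$ and speed $U$ has
\[
U^3\rho^2=(U^2\rho^2)^{3/8}\times\rho^{-3/4}\,U^{9/4}\rho^2 .
\]
The first factor is a power of its energy, which is limited by $\lambda R^2$.
The second is its contribution to the moment of order $9/4$, divided by the
Kolmogorov value $\rho^{3/4}$. This interpolation, of Gagliardo--Nirenberg
type, is the origin of the order $9/4$.

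Weighted local energy estimates combined with vorticity bounds were used by
Zelik (2013) and Gallay (2014) to bound the growth of infinite-energy flows.
Composing a balance law with a nonlinear function is the renormalization of
DiPerna \& Lions (1989). We use these devices to estimate the spectral flux.

\section{Inverse energy transfer}

In this section we derive an upper bound for $\Pi(\ell)$ in which neither $L$
nor $T$ nor $\mu$ appears. We first estimate the balance of small-scale
energy in one window and then average over the windows of moderate energy.
When the window is the whole box, the same argument yields the condition of
TS for mean spectra.

\subsection{Local energy balance}

Subtracting the filtered form of \eqref{NS} from \eqref{NS} gives
\[
\partial_t\bw+\bu\cdot\nabla\bw+\bw\cdot\nabla\bv+\nabla P'
=\nabla\cdot\sigma+\nu\Delta\bw-\mu\bw+\f,
\]
where $P'=\Gamma*\partial_i\partial_j(u_iu_j)$. In this subsection integrals
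are over $\y\in\mathbb R^2$, and $\theta$ stands for $\theta(\y-\x)$. Define
\[
m(\x,t)=\tfrac12\int\theta|\bw|^2,\qquad Y(\x,t)=\int\theta^{1/2}D,\qquad
W(\x,t)=\int\theta|\bw|^3 .
\]
We multiply the equation for $\bw$ by $\theta\bw$ and integrate. Since
$\nabla m=-\frac12\int|\bw|^2\nabla\theta$, the result is
\begin{equation}\label{local}
(\partial_t+\bv\cdot\nabla-\nu\Delta+2\mu)\,m
=\int\theta\,(\f\cdot\bw-\nu|\nabla\bw|^2)+N,
\end{equation}
where $N=N_1+N_2+N_3+N_4$ and
\begin{align*}
N_1&=\tfrac12\int|\bw|^2\,[\bv(\y)-\bv(\x)]\cdot\nabla\theta
-\int\theta\,w_iw_j\partial_jv_i, &
N_2&=\int\theta\,\bw\cdot(\nabla\cdot\sigma),\\
N_3&=\tfrac12\int|\bw|^2\,\bw\cdot\nabla\theta, &
N_4&=\int P'\,\bw\cdot\nabla\theta .
\end{align*}
The sweeping of the window by $\bv(\x)$ has been placed on the left-hand
side, where it will average to zero.

We estimate the four terms in turn. Since $\nabla\bv=G_{r/2}*\nabla\bv$,
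\eqref{young} gives
\[
\Lambda:=|\theta^{1/4}\nabla\bv|_\infty
\le cr^{-1}|\theta^{1/4}\nabla\bv|_2\le c\ell^2Y^{1/2}.
\]
The window decreases radially, so
$|\bv(\y)-\bv(\x)|\le|\y-\x|\,\theta^{-1/4}\Lambda$. By the bound on
$\nabla\theta$ and the Cauchy--Schwarz inequality,
\[
|N_1|\le c\Lambda\int\theta^{3/4}|\bw|^2\le c\Lambda m^{1/2}Y^{1/2}
\le c\ell^2m^{1/2}Y .
\]
The stress contains only wavenumbers $k\le4\ell$, so
$\sigma=G_{r/4}*\sigma$. Moving this convolution and the derivative onto
$\theta\bw$, and using \eqref{young} with $\gamma=-1/2$, we obtain
\[
|N_2|\le|\theta^{-1/2}\,\nabla G_{r/4}*(\theta\bw)|_\infty
\int\theta^{1/2}|\sigma|\le c\ell^2m^{1/2}Y .
\]
Clearly $|N_3|\le cW/R$.

For the pressure term put $g=\bw\cdot\nabla\theta$ and $\Xi=\Gamma*g$. Then
$|\theta^{-1/2}g|_2\le cm^{1/2}/R$ and $|\theta^{-2/3}g|_3\le cW^{1/3}/R$. By
incompressibility,
\[
\partial_i\partial_j(u_iu_j)=\partial_i\partial_j(w_iw_j)
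+2\partial_i(w_j\partial_jv_i)+\partial_jv_i\,\partial_iv_j ,
\]
and hence
\[
N_4=\int w_iw_j\,\partial_i\partial_j\Xi
-2\int w_j\,\partial_jv_i\,\partial_i\Xi
+\int\Xi\,\partial_jv_i\,\partial_iv_j .
\]
By \eqref{gamma} and H\"older's inequality, the three terms are bounded in
modulus by
\[
\frac{cW}{R},\qquad
\frac{cr}{R}\,m^{1/2}\Lambda\,|\theta^{1/4}\bw|_2,\qquad
\frac{cr}{R}\,m^{1/2}\int\theta^{1/2}|\nabla\bv|^2 .
\]
Since $r\le R$, each of the last two is at most $c\ell^2m^{1/2}Y$. Altogether,
\begin{equation}\label{N}
|N|\le c\left(\ell^2m^{1/2}Y+W/R\right).
\end{equation}

\subsection{Inverse energy flux}

From now on $e$ means $e(\ell)$. Fix $\lambda>0$ and let
$\chi=\max\{0,1-m/\lambda\}$. Then $\chi=\Phi'(m)$, where $\Phi$ is concave,
$\Phi(0)=0$, and
\begin{equation}\label{Phi}
\Phi(m)\le\min\{m,\lambda/2\},\qquad\chi m\le\min\{m,\lambda/4\}.
\end{equation}
We multiply \eqref{local} by $\chi$ and average. The advection term
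$\nabla\cdot(\bv\Phi(m))$ drops out, and
$\ol{\chi\Delta m}=-\ol{\Phi''|\nabla m|^2}\ge0$. Using $0\le\chi\le1$,
$m(\cdot,0)=0$ and $\ol{\f\cdot\bw}=\epsilon$, we obtain
\begin{equation}\label{renorm}
\epsilon-\nu\|\nabla\bw\|_2^2-2\mu\,\ol{\chi m}
-\frac{\langle\Phi(m(T))\rangle}{T}
\le\ol{\xi\,\f\cdot\bw}+\ol{\chi|N|},\qquad\xi=\theta*(1-\chi).
\end{equation}

The first term on the right is the injection into the discarded windows.
Since $(1-\chi)^2\le m/\lambda$ and $\ol m\le e$,
\[
\|\xi\|_2+R\|\nabla\xi\|_2\le c\,(e/\lambda)^{1/2}.
\]
Let superscripts $+$ and $-$ denote the parts with $k\ge s/2$ and $k<s/2$.
The product $\f\cdot\bw^-$ has only wavenumbers above $s/2$, so it pairs only
with $\xi^+$. Moreover,
\[
\|\bw^+\|_2^2\le8e(s),\qquad
\|\bw^-\|_2^2\le2e\le2(s/\ell)^2e(s),\qquad
\|\xi^+\|_2\le2\|\nabla\xi\|_2/s .
\]
As $R\ell\ge1$, it follows that
\begin{equation}\label{lost}
|\ol{\xi\,\f\cdot\bw}|
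\le F\left(\|\xi\|_2\|\bw^+\|_2+\|\xi^+\|_2\|\bw^-\|_2\right)
\le cI(e/\lambda)^{1/2}.
\end{equation}

For the second term we use \eqref{N}. Wherever $\chi\ne0$ we have
$m<\lambda$, and $\ol Y\le cRe$ by \eqref{D}. Thus the right-hand side of
\eqref{renorm} is at most $c\mathcal B$, where
\begin{equation}\label{B}
\mathcal B=I\left(\frac e\lambda\right)^{1/2}+R\ell^2e\,\lambda^{1/2}
+\frac JR,\qquad J=\ol{\chi W}.
\end{equation}

By the first alternatives in \eqref{Phi}, and because $\bw$ is dominated mode
by mode by $\bu^>$, the left-hand side of \eqref{renorm} is at least the
expression \eqref{flux}. By the second alternatives it is also at least
$\Pi_*-\lambda/\tau$. Therefore, \emph{for all $\ell\le s/2$, $R\ge1/\ell$
and $\lambda>0$,}
\begin{equation}\label{main}
\Pi(\ell)\le c\mathcal B,\qquad\Pi_*\le\lambda/\tau+c\mathcal B .
\end{equation}
No relation between $\ell$, $R$ and $L$ has been assumed.

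It remains to bound $J$ by moments of order less than three. Let
$J_n=\ol{\chi\int\theta|\bw_n|^3}$. Minkowski's inequality gives
\begin{equation}\label{mink}
J^{1/3}\le\sum_nJ_n^{1/3},\qquad J_n\le\|\bw_n\|_3^3 .
\end{equation}
Wherever $\chi\ne0$, \eqref{young} and the remark after \eqref{blocks} give
$|\theta^{1/2}\bw_n|_\infty\le c\lambda^{1/2}/\rho_n$. For $2\le p\le3$ we
write
\[
\theta|\bw_n|^3=(\theta^{1/2}|\bw_n|)^{3-p}\,\theta^{(p-1)/2}|\bw_n|^p
\]
and use $\int\theta^{(p-1)/2}\le cR^{3-p}$. This gives
\begin{equation}\label{J1}
J_n\le c\left(\frac{R\lambda^{1/2}}{\rho_n}\right)^{3-p}\|\bw_n\|_p^p .
\end{equation}
For the smaller eddies the vorticity gives a better estimate. By
\eqref{blocks}, $\|\bw_n\|_q\le c\rho_n\|\omega\|_q$. H\"older's inequality,
with $q>3$ and $\eta=(3-p)/(q-p)$, then yields
\begin{equation}\label{J2}
J_n\le c\,\|\bw_n\|_p^{p(1-\eta)}
\left(\rho_n\|\omega\|_q\right)^{3-p+p\eta}.
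\end{equation}

\subsection{Energy transfer near $k_0$}

Let $k_0\le\ell\le s/2$ and replace the window by the spatial average, so
that $m=\frac12\langle|\bw|^2\rangle$ for each realization. Then \eqref{local}
holds without the spatial derivatives of $m$, and
\[
N=-\langle w_iw_j\partial_jv_i\rangle
-\langle\sigma:\nabla G_{r/4}*\bw\rangle .
\]
There are at most $c(\ell/k_0)^2$ wavevectors with $k\le8\ell$. As in TS, the
Cauchy--Schwarz inequality in Fourier space gives
\[
\sup|\nabla\bv|\le c\,\frac{\ell^2}{k_0}\langle D\rangle^{1/2},\qquad
\sup|\nabla G_{r/4}*\bw|\le c\,\frac{\ell^2}{k_0}\,m^{1/2}.
\]
Hence $|N|\le c(\ell^2/k_0)m^{1/2}\langle D\rangle$. The bound \eqref{lost}
holds as before, now with $\xi=1-\chi$ and $\xi^+=0$. The argument of \S\,4.2
therefore gives
$\Pi(\ell)\le cI(e/\lambda)^{1/2}+c(\ell^2/k_0)e\lambda^{1/2}$. Minimizing
over $\lambda$, we find
\begin{equation}\label{box}
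\Pi(\ell)^2\le cI\,\frac{\ell^2}{k_0}\,e(\ell)^{3/2}.
\end{equation}
If $E(k)\le ak^{-\alpha}$ below $s$, with $1<\alpha<3$, then \eqref{espec}
turns this into
\begin{equation}\label{box2}
\frac{\Pi(\ell)^2}{I}\le c\,\tilde a^{3/2}\,\frac{\ell}{k_0}\,
\ell^{(5-3\alpha)/2},\qquad
\tilde a=c_\alpha a+e(s)s^{\alpha-1}.
\end{equation}
By \eqref{apriori}, $I$ and $\tilde a$ are bounded independently of $L$, $T$
and $\mu$. At fixed $\ell/k_0$ a nonzero flux as $\ell\to0$ therefore
requires $\alpha\ge5/3$. This is the conclusion of TS, now obtained from the
mean spectrum, however strongly the instantaneous spectrum fluctuates. The
power of $\ell/k_0$ has also been reduced from $(\alpha+1)/2$ to $1$.

\section{Power-law spectra vs.\ intermittency}

In this section we evaluate \eqref{main} for power-law scalings. We suppose
that, for some $p\in[2,3]$, $h\in(0,1/3]$, $b>0$ and $r_0\ge1/s$,
\begin{equation}\label{hyp}
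\|\delta_\z\bu\|_p\le b|\z|^h\qquad\text{for all }|\z|\ge r_0 .
\end{equation}
For $2\le p\le9/4$ let $h_*(p)$ be the smaller root of
\begin{equation}\label{root}
3ph^2-3(p+1)h+2(p-1)=0,
\end{equation}
so that
\[
h_*(2)=\frac{9-\sqrt{33}}{12},\qquad h_*(9/4)=\frac13 .
\]
The main result is the following. \emph{If \eqref{hyp} holds with
$2\le p\le9/4$ and $h<h_*(p)$, then}
\begin{equation}\label{decay}
\Pi(\ell)\le C\,(\ell/s)^\beta\qquad\text{\emph{for all }}\ell\le s/2 .
\end{equation}
\emph{Here $\beta>0$ depends only on $p$ and $h$, and $C$ only on $p$, $h$,
$b$, $r_0$, $F$, $\nu$ and $s$. Neither depends on $L$, $T$ or $\mu$.}

We first note two consequences of \eqref{hyp}. A vector shorter than $r_0$ is
the difference of two vectors with lengths in $[r_0,3r_0]$, so
$\|\delta_\z\bu\|_p\le cb(r_0+|\z|)^h$ for every $\z$. We insert this in
\eqref{blocks}. We also average $\|\delta_\z\bu\|_2^2$ over a Gaussian of
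width $r$, which gives
$4\int[1-\exp(-k^2r^2/2)]E(k)\,\d k\ge e(\ell)$. The results are
\begin{equation}\label{cons}
\|\bw_n\|_p\le cb\,(r_0+\rho_n)^h,\qquad
e(\ell)\le cb^2r^{2h}\quad(r\ge r_0).
\end{equation}

\subsection{Decay of the flux}

We choose the unit of length so that $r_0=1$, and let $C$ denote constants
with the dependence stated after \eqref{decay}. Since $\Pi\le\epsilon\le C$,
it is enough to treat $r\ge2$. By \eqref{vort},
\begin{equation}\label{kappa}
\|\omega\|_q\le C_q(1+\tau)^\kappa\qquad\text{for all even }q\ge4,
\end{equation}
with $\kappa=1/2$. We keep $\kappa\in[0,1/2]$ general in order to treat
bounded vorticity moments at the same time. Let $h<1/3$, and let $\beta>0$ be
small enough that $3h+2\beta\le1$. It will be reduced further below.

Suppose first that $\tau\le r^{2h+3\beta}$. We choose
\[
\lambda=r^{2h+2\beta},\qquad R=r^{2-3h-2\beta}\ge r,\qquad
\Omega=r^{\kappa(2h+3\beta)},
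\]
so that $\|\omega\|_q\le C_q\Omega$. By \eqref{apriori} and \eqref{cons}, the
first two terms of $\mathcal B$ are at most $Cr^{-\beta}$.

To estimate the third, define $\rho_*$ by $\rho_*^2\Omega=R\lambda^{1/2}$.
Then
\[
\rho_*^2=r^{2-2h-\beta-\kappa(2h+3\beta)}\ge1,\qquad
(\rho_*\Omega)^2=r^{2-2h-\beta+\kappa(2h+3\beta)}\ge1 .
\]
We use \eqref{J2} for $\rho_n\le\rho_*$ and \eqref{J1} for $\rho_n>\rho_*$.
With \eqref{cons} this gives
\[
J_n\le
\begin{cases}
C_q\,\rho_*^{ph}\,(\rho_n\Omega)^{3-p+p\eta},&\rho_n\le\rho_*,\\[3pt]
C\,\rho_*^{ph}\,(\rho_*\Omega)^{3-p}\,(\rho_*/\rho_n)^{3-p-ph},&\rho_n>\rho_*.
\end{cases}
\]
Here $3-p-ph>0$, because $p\le9/4$ and $h<1/3$. Both parts of the sum in
\eqref{mink} are thus geometric, and
\[
\frac JR\le C_q\,\frac{\rho_*^{ph}(\rho_*\Omega)^{3-p+p\eta}}{R}.
\]
The right-hand side is a constant times a power of $r$. As $\beta\to0$ and
$q\to\infty$, so that $\eta\to0$, the exponent tends to $-Q$, where
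\begin{align}
Q&=2-3h-ph(1-h-\kappa h)-(3-p)(1-h+\kappa h)\nonumber\\
&=p(1+\kappa)h^2-[\,2p+\kappa(3-p)\,]h+p-1 .\label{Q}
\end{align}
We have $Q=p-1>0$ at $h=0$ and $Q=(1+\kappa)(4p/9-1)\le0$ at $h=1/3$. So the
smaller root of $Q$ lies in $(0,1/3]$, and $Q>0$ below it. For $\kappa=1/2$,
$2Q$ is the polynomial in \eqref{root}.

When $Q>0$ we can fix $\beta$ and $q$, depending only on $p$, $h$ and
$\kappa$, so that $J/R\le Cr^{-\beta}$. Then
\begin{equation}\label{Bsmall}
\mathcal B\le Cr^{-\beta}\qquad\text{whenever }r\ge2\text{ and }
\tau\le r^{2h+3\beta}.
\end{equation}
The first inequality in \eqref{main} now gives \eqref{decay}.

Suppose instead that $\tau>r^{2h+3\beta}$. Define $r_1>r$ by
$\tau=r_1^{2h+3\beta}$ and apply the second inequality in \eqref{main} at the
wavenumber $1/r_1$, with the above choices made for $r_1$. Then
$\lambda/\tau=r_1^{-\beta}$, and \eqref{Bsmall} gives
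$\Pi_*\le Cr_1^{-\beta}\le Cr^{-\beta}$. By \eqref{star} and \eqref{cons},
\[
\Pi(\ell)\le Cr^{-\beta}+Cr^{2h-2}\le Cr^{-\beta}.
\]
This completes the proof of \eqref{decay}.

\subsection{Power-law spectra}

Consider any family of flows with the same $F$, $\nu$ and $s$, in which $L$,
$T$, $\mu$ and the force vary freely. We say that the family has a
\emph{persistent inverse cascade} if there is a $\Pi_0>0$ such that
$\Pi(\ell)\ge\Pi_0$ occurs in the family for arbitrarily small $\ell$. By
\eqref{decay}, such a family cannot satisfy \eqref{hyp} uniformly with
$h<h_*(p)$.

Suppose that $E(k)\le ak^{-\alpha}$ below $s$ throughout the family, with
$1<\alpha<5/3$. A bound with $\alpha\le1$ implies one of this form, so nothing
is lost. By \eqref{inc}, \eqref{espec} and \eqref{apriori}, condition
\eqref{hyp} holds with $p=2$, $r_0=1/s$ and $h=(\alpha-1)/2$. Hence \emph{a
persistent inverse cascade requires}
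\begin{equation}\label{alpha}
\alpha\ge1+2h_*(2)=\frac{15-\sqrt{33}}{6}=1.5425\ldots,
\end{equation}
\emph{whatever the size of the box and whatever the higher moments of the
velocity.}

In the KLB picture the small-scale statistics settle down while the cascade
proceeds. If each moment of the vorticity stays bounded throughout the
family, we may take $\kappa=0$ in \eqref{kappa}, with $C$ depending also on
those bounds. Then $Q=p(1-h)^2-1$, the threshold becomes $h=1-p^{-1/2}$, and
\eqref{alpha} improves to
\begin{equation}\label{alpha0}
\alpha\ge3-\sqrt2=1.5857\ldots .
\end{equation}

At $p=9/4$ the threshold is exactly the Kolmogorov value, and no extra
assumption on the vorticity is needed. Since $\|\cdot\|_p$ increases with
$p$, the same holds at higher orders. Thus \emph{a persistent inverse cascade
is incompatible with $\|\delta_\z\bu\|_p\le b|\z|^h$ at large separations for
any $p\ge9/4$ and $h<1/3$.}

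In particular, suppose that the spectrum obeys the above bound with
$\alpha<5/3$, and that the flatness of order $9/4$ obeys
\[
\|\delta_\z\bu\|_{9/4}\le A|\z|^\gamma\,\|\delta_\z\bu\|_2
\qquad(|\z|\ge r_0),\qquad 0\le\gamma<\frac{5-3\alpha}{6}.
\]
Then \eqref{hyp} holds with $p=9/4$ and $h=(\alpha-1)/2+\gamma<1/3$, and the
flux decays. So $\alpha\ge5/3$ is necessary in a box of any size if this
flatness grows more slowly than every power. The $\beta$-model of \S\,3.1 has
$h=1/3-d/9$ at $p=9/4$, and is therefore excluded for every $d>0$.

\subsection{Bounds for the Kolmogorov constant}

We now take $h=1/3$ and $9/4<p\le3$ in \eqref{hyp}, and let
$r\ge\max\{r_0,2/s\}$. We choose $R=r$ and $\lambda=M^2b^2r^{2/3}$ with
$M\ge1$. By \eqref{cons} the first two terms of $\mathcal B$ are at most
$cI/M$ and $cMb^3$.

For $\rho_n\ge r_0$, \eqref{J1} and \eqref{cons} give
\[
J_n\le cM^{3-p}b^3r\,(\rho_n/r)^{4p/3-3},
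\]
where the last exponent is positive. For $\rho_n<r_0$, \eqref{blocks} and
\eqref{vort4} give
\[
J_n^{1/3}\le\|\bw_n\|_4\le cU_0\,(\rho_n/r_0)^{3/2},\qquad
U_0=\frac{Fr_0^{3/2}}{\nu s^{1/2}} .
\]
Summing in \eqref{mink}, we obtain $J\le c_pMb^3r+cU_0^3$. Hence
\[
\Pi(\ell)\le c_p\left(I/M+Mb^3\right)+cU_0^3\ell .
\]
If $I\ge b^3$ we take $M=(I/b^3)^{1/2}$. Otherwise we use
$\Pi\le\sqrt2\,I\le(2Ib^3)^{1/2}$. In both cases
\begin{equation}\label{K41}
\Pi(\ell)\le c_p\,(Ib^3)^{1/2}+cU_0^3\ell .
\end{equation}

Suppose that $\Pi(\ell)\ge\phi\epsilon>0$ at a wavenumber so low that the last
term of \eqref{K41} is below $\phi\epsilon/2$. Then
$b^3\ge c_p\phi^2\epsilon^2/I$. Suppose further that
$E(k)\le C_K\epsilon^{2/3}k^{-5/3}$ below $s$ and that
$\|\delta_\z\bu\|_p\le A\|\delta_\z\bu\|_2$ for $|\z|\ge r_0$, where $r_0$ is
large enough that $e(s)\le C_K(\epsilon r_0)^{2/3}$. By \eqref{inc} and
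\eqref{espec} we may take $b=cAC_K^{1/2}\epsilon^{1/3}$. It follows that
\begin{equation}\label{CK}
C_K\ge\frac{c_p}{A^2}\left(\frac{\phi^2\epsilon}{I}\right)^{2/3}.
\end{equation}
The ratio $\epsilon/I$ measures how efficiently the force does work on the
small scales. The lower bound of TS for $C_K$ rests on the transfer onto the
single wavenumber $k_0$. In contrast, \eqref{CK} holds within the inertial
range of an arbitrarily large box.

\section{Conclusion and discussion}

We have bounded the mean inverse energy flux of 2D Navier--Stokes flow
uniformly in the box size, the averaging time and the drag. The estimate
\eqref{main} rests on the fact that a bounded force supplies energy to the
ordinary parts of the flow, from which it must be removed. This information
is absent from a kinematic estimate of the nonlinear term.

Three restrictions on a persistent inverse cascade follow. Near the box scale
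the mean spectrum must be at least as steep as $k^{-5/3}$, which extends the
result of TS to fluctuating spectra. Arbitrarily far from the box scale, where
\eqref{TS} gives no information, it must be at least as steep as $k^{-1.54}$.
Finally, the increments must attain the Kolmogorov exponent already at order
$9/4$, rather than at the order $3$ of the Onsager argument.

These are necessary conditions, and we have not shown that a cascade occurs.
They permit the steeper spectra seen in vortex-dominated simulations. Unlike
the instantaneous estimate of TS, they require a pointwise bound on the force
and a time average from rest, and they do not cover forcing that is white in
time. The constant in \eqref{decay} depends on the Reynolds number at the
forcing scale, although the thresholds do not.

We have not proved $\alpha\ge5/3$ from the spectrum alone in an arbitrarily
large box, and we do not know whether \eqref{alpha} or the order $9/4$ is
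optimal. The loss comes from the spatial transport term $J$, to which small,
fast eddies can contribute a great deal while holding little energy. By
\S\,5.2, a cascade with $1.5425\ldots\le\alpha<5/3$ would need a flatness of
order $9/4$ that exceeds every power $|\z|^\gamma$ with
$\gamma<(5-3\alpha)/6$ along some sequence of separations. Whether the
Navier--Stokes equations can sustain such a state remains open.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Batchelor, G. K. 1969 \textit{Phys. Fluids} \textbf{12} (Suppl. II), 233.
\item Bedrossian, J., Coti Zelati, M., Punshon-Smith, S. \& Weber, F. 2020
\textit{Arch. Rat. Mech. Anal.} \textbf{237}, 103; arXiv:1905.03299.
\item Boffetta, G., Celani, A. \& Vergassola, M. 2000 \textit{Phys. Rev. E}
\textbf{61}, R29.
\item Borue, V. 1994 \textit{Phys. Rev. Lett.} \textbf{72}, 1475.
\item Cheskidov, A., Constantin, P., Friedlander, S. \& Shvydkoy, R. 2008
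\textit{Nonlinearity} \textbf{21}, 1233.
\item Constantin, P., E, W. \& Titi, E. S. 1994 \textit{Commun. Math. Phys.}
\textbf{165}, 207.
\item DiPerna, R. J. \& Lions, P.-L. 1989 \textit{Invent. Math.} \textbf{98},
511.
\item Dudley, E. 2023 Necessary and sufficient conditions for Kolmogorov's
flux laws on $\mathbb T^2$ and $\mathbb T^3$. arXiv:2305.05717.
\item Eyink, G. L. 1994 \textit{Physica D} \textbf{78}, 222.
\item Fj{\o}rtoft, R. 1953 \textit{Tellus} \textbf{5}, 225.
\item Frisch, U., Sulem, P.-L. \& Nelkin, M. 1978 \textit{J. Fluid Mech.}
\textbf{87}, 719.
\item Gallay, T. 2014 Infinite energy solutions of the two-dimensional
Navier--Stokes equations. arXiv:1411.5156.
\item Gkioulekas, E. \& Tung, K. K. 2007 \textit{J. Fluid Mech.} \textbf{576},
173.
\item Hamzehloo, A. 2026 Structure-function exponents compatible with the
four-fifths law and the onset of intermittency in Burgers flow.
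arXiv:2612.26698.
\item Kraichnan, R. H. 1967 \textit{Phys. Fluids} \textbf{10}, 1417.
\item Leith, C. E. 1968 \textit{Phys. Fluids} \textbf{11}, 671.
\item McCarthy, C. K. \& Benavides, S. J. 2026 Vortex-free two-dimensional
turbulence and the recovery of self-similarity. arXiv:2612.02231.
\item Paret, J. \& Tabeling, P. 1998 \textit{Phys. Fluids} \textbf{10}, 3126.
\item Sofiadis, G., Sarris, I. \& Alexakis, A. 2023 \textit{Phys. Rev. Fluids}
\textbf{8}, 024607.
\item Stein, E. M. 1970 \textit{Singular Integrals and Differentiability
Properties of Functions}. Princeton University Press.
\item Sulem, P.-L. \& Frisch, U. 1975 \textit{J. Fluid Mech.} \textbf{72}, 417.
\item Tran, C. V. \& Shepherd, T. G. 2004 Remarks on the KLB theory of
two-dimensional turbulence. arXiv:nlin/0412026.
\item Zelik, S. 2013 \textit{J. Math. Fluid Mech.} \textbf{15}, 717;
arXiv:1203.5733.
\end{list}

\end{document}
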